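# Fast Ellis–Bronnikov wormhole binaries: a common trapped surface for any masses, compactness and scalar sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two Ellis–Bronnikov wormholes that collide fast enough are enclosed by a common trapped surface. This holds for all positive masses, every throat compactness and both relative signs of the scalar charge. Numerical evolutions had found mergers only for close, equal-mass, opposite-signed pairs, and had led to the conclusion that like-signed pairs never merge. We construct smooth solutions of the constraints in which each wormhole is exactly static out to a remote shell of scalar radiation, which cancels its field at larger distances. A flat slab of arbitrary width separates the two bodies. For every sufficiently large finite Lorentz factor $\gamma$, the evolution contains a trapped sphere around both throats, with area close to $8\pi\gamma^2m_0^2$, where $m_0$ is the smaller mass. The impact parameter may grow in proportion to $\gamma$. The sphere lies on a Cauchy slice on which both throats are still exactly static, so their instability does not prevent the merger. The result is for shielded, non-spinning wormholes, and we do not compute the threshold speed.

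## I. Introduction

The Ellis–Bronnikov wormhole, or drainhole, is a static throat supported by a phantom scalar field [1,2]. It is unstable, and collapses or inflates within a few light-crossing times [3,4]. Shirokov and Nachevsky recently evolved pairs of these wormholes [5], and then single rotating ones [6]. Their binaries have equal masses and one compactness. Opposite-signed pairs form a common horizon from separations of $6$ and $8$ times the mass, and none is found from $12$.

Ref. [5] draws two rules from these runs. The first is a sign rule: scalar repulsion exceeds gravity, so like-signed pairs cannot merge at any speed. The second is that a merger is a race, which the pair wins only if it starts close enough for a horizon to form before the throats inflate.

High-energy collisions suggest that neither rule is general. Penrose found a marginally trapped surface in the collision of two Aichelburg–Sexl shock waves, located before the waves interact [7,8]. Eardley and Giddings extended it to nonzero impact parameter [9], and Kohlprath and Veneziano to beams of finite width [10]. These constructions take the boost to be infinite. At finite boost, collisions of ordinary matter form black holes in simulations [11]. Li has proved that colliding vacuum wave beams, given by characteristic data, produce a piecewise smooth outer trapped surface [12]. None of these results covers bodies that are unstable and violate the null energy condition.

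This paper proves that fast wormholes are trapped together at finite boost, starting from smooth Cauchy data. To our knowledge it is the first proof of common trapping for a wormhole binary, and the first example with like signs. The idea of joining two discs before the bodies interact is Penrose's. What makes it exact here is the phantom field itself. A shell of negative energy can shield each wormhole completely, so two wormholes can be superposed without error. We find one disc in each single-body spacetime and join the discs in the flat region between them.

Section II gives the model and the theorem. Section III treats one shielded wormhole, and Sec. IV finds its trapped disc. Section V assembles the collision. Section VI discusses the sign rule and the limits of the result. Appendix A contains the evolution estimates. We use $G=c=1$.

## II. The model

### A. Field equations and drainholes

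The field equations are

$$R_{\mu\nu}=-2\,\partial_\mu\phi\,\partial_\nu\phi,\qquad \Box\phi=0, \tag{1}$$

where $\phi$ is $\sqrt{4\pi}$ times the field of Ref. [5]. The sign of the source does not affect hyperbolicity. Smooth data therefore have a unique maximal globally hyperbolic development, with the usual domain of dependence [13].

A drainhole has a mass $m>0$, a scale $a>0$ and a sign $\sigma=\pm1$. With $q=\sqrt{a^2+m^2}$ and $\Xi=\operatorname{arccot}(\xi/a)\in(0,\pi)$, it is

$$g=-e^{-2m\Xi/a}dt^2+e^{2m\Xi/a}\left[d\xi^2+(\xi^2+a^2)\,d\Omega^2\right],\qquad \phi=\frac{\sigma q}{a}\,\Xi. \tag{2}$$

The throat is at $\xi=m$. We call $\xi\to+\infty$ our end and $\xi\to-\infty$ the far end. The scalar charge is $\sigma q$ and the compactness is $m/a$.

### B. The theorem

A closed spacelike surface is *trapped* if both future null expansions $\theta_\pm$ are negative. It *encloses both throats* if it avoids them and is homologous to a large sphere in our end. Horizons in Ref. [5] are surfaces with $\theta_+=0$ and $\theta_-<0$.

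**Theorem.** *Fix two drainholes $A$ and $B$ with any positive masses, any scales and any signs, and let $m_0=\min(m_A,m_B)$. There is a constant $c>0$, depending only on these parameters, with the following property. For every $D>0$, every sufficiently large $\gamma$ and every impact parameter $b\le c\gamma m_0$, there is a smooth, complete solution of the constraints on $\Sigma=\mathbb R^3\setminus\{\text{two points}\}$, with three asymptotically flat ends, such that:*

1. *Each wormhole is a slice of the exact solution (2), from its far end out to areal radius $D\gamma m_0$ on our side. The two move toward each other, each with Lorentz factor $\gamma$.*
2. *They are separated by a slab of width at least $D\gamma m_0$ that carries the data of a plane in Minkowski space. No connected surface in $\Sigma$ with $\theta_+\le0$ and $\theta_-<0$ encloses both throats.*
3. *The future development contains a smooth, embedded, acausal trapped sphere $S$ that encloses both throats. Its area is $8\pi\gamma^2m_0^2\,(1+o(1))$ as $\gamma\to\infty$.*
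4. *$S$ lies on a spacelike Cauchy slice on which neighbourhoods of both throats are exactly static. This slice contains a surface with $\theta_+=0$ that encloses $S$.*

For the proof we set $m_0=1$ and then shrink all lengths by a small factor $\varepsilon$, so that a drainhole has parameters $(\varepsilon m,\varepsilon a)$. We choose auxiliary constants in the order $\nu,\rho_1,L,\kappa$, and take $\varepsilon$ small last. Constants $C$ do not depend on $\nu,\rho_1,L,\kappa$ or $\varepsilon$. Neither do the $O$-bounds in Sec. III and Appendix A.

## III. The single wormhole

### A. Shielded initial data

We surround one drainhole with an outgoing scalar pulse whose negative energy cancels its mass. Outside the throat we use outgoing Bondi coordinates, as in Ref. [14]:

$$g=-e^{2\beta}N\,dw^2-2e^{\beta}dw\,dr+r^2d\Omega^2,\qquad N=1-\frac{2M}{r}.$$

The derivatives with respect to $r$ along outgoing and ingoing light rays are $\partial_+=\partial_r$ and $\partial_-=\partial_r-2e^{-\beta}N^{-1}\partial_w$. Put $p_\pm=\partial_\pm(r\phi)$ and $\zeta_\pm=r\partial_\pm\phi=p_\pm-\phi$. Equation (1) becomes

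$$\partial_\mp p_\pm=-\frac{2M}{r^2N}\,\zeta_\pm,\qquad \partial_\pm M=-\tfrac12N\zeta_\pm^2,\qquad \partial_+\beta=-\frac{\zeta_+^2}{r}. \tag{3}$$

Let $r_*=\varepsilon\sqrt{\ln(1/\varepsilon)}$. For $r\ge r_*$ the static solution satisfies

$$M_{\rm st}=\varepsilon m+O(\varepsilon^2/r),\qquad \phi_{\rm st},\ \zeta_{\rm st}=O(\varepsilon/r),\qquad p_{\rm st}=O(\varepsilon^2/r^2).$$

We give data on a nearly null spacelike slice $\Gamma$, whose radial tangent for $r_*\le r\le2$ is $d/dr=(1-\varepsilon)\partial_-+\varepsilon\partial_+$. Fix a smooth cutoff $\chi$, equal to $1$ on $r\le1$ and to $0$ near $r=2$, and a nonzero $f\in C_c^\infty(1,2)$. On $\Gamma$ set

$$\phi=\chi\phi_{\rm st}+\lambda\sqrt\varepsilon\,f,\qquad p_+=\chi\,p_{\rm st}.$$

These data determine $p_-$. Because $r$ is monotone on $\Gamma$, the constraints reduce to an algebraic equation for the radial extrinsic curvature and to

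$$\frac{dM}{dr}=-\tfrac12N\left[(1-\varepsilon)\zeta_-^2+\varepsilon\zeta_+^2\right].$$

Starting from $M=M_{\rm st}$ on $r\le1$, we get

$$M(2)=\varepsilon\Big(m-\tfrac12\lambda^2\!\int r^2f'^2dr\Big)+O(\varepsilon^{3/2}).$$

By the intermediate value theorem, $M(2)=0$ for some $\lambda=\lambda_0+o(1)$, where $\lambda_0^2\int r^2f'^2dr=2m$.

The data are thus exactly static for $r\le1$ and exactly flat near $r=2$. We continue $\Gamma$ inward as a spherical slice of (2) that ends on a surface of constant static time. We continue it outward as a spherical slice of Minkowski space.

Write $t=w+r$, and let $\eta$ be the flat metric with time $t$ and position vector $\mathbf r$. We fix the origin of time by $t+r=-\kappa\varepsilon$ on the sphere $r=2$ of $\Gamma$, so that $w=w_0=-4-\kappa\varepsilon$ there. The metric equals $\eta$ in the wedge

$$\mathcal W=\{w\le w_0,\ t+r\ge-\kappa\varepsilon\}.$$

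### B. Evolution of the shell

The field stays weak in the region we need. Label each outgoing ray by the radius $s$ at which it leaves $\Gamma$, and let $w_*$ be the retarded time of the ray $s=r_*$. Let $\mathcal C$ be the ingoing ray through the sphere $(w,r)=(w_0,3)$.

Let $\mathcal D$ be the region with $w_0\le w\le w_*$ that lies to the future of $\Gamma$ and to the past of $\mathcal C$. It consists of zone I, with $1\le s\le2$, and zone II, with $r_*\le s\le1$. We normalise $w$ by $\beta=0$ on $\mathcal C$.

**Lemma 1.** *For small $\varepsilon$ the solution exists throughout $\mathcal D$, and $0\le\beta\le C(\varepsilon+\varepsilon^2/r^2)$. Moreover,*

$$\text{I:}\quad M=O(\varepsilon),\ \ \zeta_\pm=O(\sqrt\varepsilon);\qquad\quad \text{II:}\quad M=M_{\rm st}+O(\varepsilon^{3/2}r)>0,\ \ \zeta_\pm=O(\varepsilon/r).$$

*For each fixed $r_0>0$ we have $g=\eta+\varepsilon h+o(\varepsilon)$ in $C^1$ on $r\ge r_0$. The tensor $h$ is smooth for $r>0$, spherically symmetric and independent of $\kappa$. It vanishes for $w\le-4$ and equals $(2m/r)\,dw^2$ for $w\ge-2$.*

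The proof is in Appendix A. Along $\Gamma$, and along any ingoing ray, the lemma gives

$$\frac{d(t+r)}{dr}=-\frac{4\varepsilon m}{r}+O\!\left(\varepsilon+\frac{\varepsilon^2}{r^2}\right). \tag{4}$$

The error integrates to $O(\varepsilon)$. Integrating along $\Gamma$, we find

$$w_*=-\kappa\varepsilon+4\varepsilon m\ln(1/r_*)-2r_*+O(\varepsilon),\qquad\text{so}\qquad w_*/\varepsilon\to+\infty. \tag{5}$$

This logarithmic delay will keep the unstable throat out of the past of the trapped surface.

### C. Light cones

Signals in $\mathcal D$ obey a flat speed limit once time is suitably defined. Let $\bar w$ be the advanced time that equals $t+r$ in $\mathcal W$, and let $\mathcal D'$ be the part of $\mathcal D$ with $\bar w\ge-\kappa\varepsilon$. By Eq. (4), $\bar w=t+r+4\varepsilon m\ln r+O(\varepsilon)$ in $\mathcal D'$.

**Lemma 2.** *There is a function $T$ on $\mathcal D'\cup\mathcal W$ such that $\Delta T\ge|\Delta\mathbf r|$ along every future-directed causal curve. It satisfies $t\le T\le t+C\varepsilon$ in $\mathcal W$, and $T=t+4\varepsilon m\ln r+O(\varepsilon)$ in $\mathcal D'$. On $r\ge r_0$, $d(T-t)\to0$ uniformly as $\varepsilon\to0$.*

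*Proof.* In ingoing coordinates,

$$g=-e^{2\bar\beta}N\,d\bar w^2+2e^{\bar\beta}d\bar w\,dr+r^2d\Omega^2.$$

Here $\partial_-\bar\beta=-\zeta_-^2/r$, and $\bar\beta=0$ in $\mathcal W$. Hence $0\le\bar\beta\le C(\varepsilon+\varepsilon^2/r^2)$.

Set $T=\bar w-r+G(\bar w)$. For a unit vector $\mathbf e$, put $F=T+\mathbf e\cdot\mathbf r$ and $y=\mathbf e\cdot\mathbf r/r$. Then

$$g^{-1}(dF,dF)=(1-y)\left[2-2e^{-\bar\beta}(1+G')-\frac{2M}{r}(1-y)\right]. \tag{6}$$

Let $\bar s(\bar w)\ge r_*$ be the radius at which an ingoing ray reaches $w=w_*$. This is its least radius in $\mathcal D$. Choose

$$G(-\kappa\varepsilon)=0,\qquad G'=C(\varepsilon+\varepsilon^2/\bar s^2),$$

and hold $G$ constant beyond $\mathcal C$. The mass can be negative only in zone I, where $M/r=O(\varepsilon)$. For large $C$ the right side of (6) is therefore nonpositive. Since $\partial_{\bar w}F>0$, the function $F$ is nondecreasing along future-directed causal curves. This holds for every $\mathbf e$, which gives the speed limit.

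Along $w=w_*$ we have $d\bar w/d\bar s=2e^{-\bar\beta}/N\le3$. Thus $0\le G\le C\varepsilon$ and $G'=o(1)$. Finally, $\partial_\pm(\bar w-t-r)=O(\varepsilon/r_0+\varepsilon^2/r_0^2)$ on $r\ge r_0$. ∎

## IV. A trapped disc

We now find a bowl-shaped trapped surface that passes behind the throat and leaves through the front of the shell.

### A. Null expansions

Write $\mathbf r=(x^1,x^2,z)$, $\rho=|x|$, $u=t-z$ and $v=t+z$, so that $\eta=-du\,dv+dx^2$. Consider a graph

$$u=U(x),\qquad v=\varepsilon V(x) \tag{7}$$

over a fixed disc, staying away from $r=0$. Its induced metric is $\delta_{ab}+O(\varepsilon)$, so it is spacelike.

Let $X(x)$ be the embedding and $\ell$ a future null normal. The expansion along $\ell$ is the trace of $-\ell_\mu(\partial_a\partial_bX^\mu+\Gamma^\mu_{\alpha\beta}\partial_aX^\alpha\partial_bX^\beta)$. The two normals are

$$-\ell^-=du-U_a\,dx^a+\tfrac14|\nabla U|^2dv+O(\varepsilon),$$

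$$-\ell^+=dv-\varepsilon h_{uu}\,du+O(\varepsilon)\,dx^a+o(\varepsilon),$$

where $U_a=\partial_aU$. The first gives

$$\theta_-=\Delta U+O(\varepsilon). \tag{8}$$

For the second we use $\Gamma^v_{\alpha\beta}=-\varepsilon(\partial_\alpha h_{u\beta}+\partial_\beta h_{u\alpha}-\partial_uh_{\alpha\beta})+o(\varepsilon)$, and obtain

$$\theta_+/\varepsilon=\Delta V-h_{uu}\Delta U-2U_a\partial_ah_{uu}-|\nabla U|^2\partial_uh_{uu}+\partial_uh_{aa}-2\partial_ah_{ua}+o(1).$$

Here $h$ and its derivatives are evaluated at $u=U(x)$, $v=0$. In terms of total derivatives $d_a$ along the graph, this is

$$\theta_+/\varepsilon=d_a\big(\partial_aV-h_{uu}U_a-2h_{ua}\big)+\mathcal B+o(1), \tag{9}$$

$$\mathcal B=\partial_uh_{aa}+U_a\,(2\partial_uh_{ua}-\partial_ah_{uu}).$$

### B. The flux through the bowl

The integral of $\mathcal B$ measures the mass inside the bowl. For small $\rho_1>0$ take the paraboloid

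$$U=2\rho_1-10\rho^2/\rho_1^2,\qquad\text{that is,}\qquad z=-\rho_1+5\rho^2/\rho_1^2\ \text{ on } v=0. \tag{10}$$

Then $\Delta U<0$. For $\rho\ge\rho_1$ we have $w\le u\le-8$, so $h=0$ there.

On $v=0$ the retarded time is $w=-(z+r)$, and it decreases outward along the bowl. On the inner part, $z+r\le2$, Lemma 1 gives, with $y=z/r$,

$$h_{uu}=\frac{m(1+y)^2}{2r},\qquad h_{u\rho}=-\frac{m(1+y)\rho}{r^2},\qquad h_{aa}=\frac{2m\rho^2}{r^3}.$$

On these functions $\partial_u=-\tfrac12\partial_z$. Define $\Phi=-m(1+y)^2(2-y)$. Direct differentiation gives

$$\partial_\rho\Phi=\frac{3my(1-y^2)\rho}{r^2}=\rho\,\partial_uh_{aa},$$

$$\partial_u\Phi=\frac{3m(1-y^2)^2}{2r}=\rho\,(2\partial_uh_{u\rho}-\partial_\rho h_{uu}).$$

Thus $\rho\mathcal B=d\Phi/d\rho$ on the inner part. At the apex $y=-1$ and $\Phi=0$. Where $z+r=2$, the quantity $1-y$ is comparable to $\rho_1^2$, so $\Phi=-4m+O(\rho_1^2)$.

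On the rest of $\rho\le\rho_1$ we have $\rho\ge\rho_1/3$ and $1\le r\le6$. There $|\mathcal B|\le C(1+|U'|)$, and this part contributes only $O(\rho_1)$. Therefore

$$\mathcal F\equiv-\int_0^{\rho_1}\mathcal B\,\rho\,d\rho=4m+O(\rho_1). \tag{11}$$

The sign and magnitude of the scalar charge have dropped out.

### C. The profile

Both bodies have $m\ge1$, so their discs can be given the same outer profile,

$$W(\rho)=3\ln(\rho/\rho_1)-\frac{\rho_1}{2\rho}.$$

**Lemma 3.** *For all small $\rho_1$ there is a smooth radial function $V$ with $V=W$ for $\rho\ge\rho_1$ and*

$$V+4m\ln r\le C\qquad\text{for }\rho\le\rho_1. \tag{12}$$

*For any fixed $\rho_2>\rho_1$, any sufficiently large $\kappa$ and small $\varepsilon$, the graph (7) over $\rho\le\rho_2$ lies in $\mathcal D'\cup\mathcal W$ and has $\theta_\pm<0$.*

*Proof.* By Eq. (11), $\mathcal F-\tfrac72\ge\tfrac14$ for small $\rho_1$. Choose a smooth positive radial function $j\le C/\rho_1^2$ with

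$$j=\frac{\rho_1}{2\rho^3}\ \text{ for }\rho\ge\rho_1,\qquad \int_0^{\rho_1}j\,\rho\,d\rho=\mathcal F-\tfrac72.$$

Define $V$ by $V(\rho_1)=W(\rho_1)$ and

$$V'=h_{uu}U'+2h_{u\rho}-\frac1\rho\int_0^\rho(\mathcal B+j)\,\rho'\,d\rho'. \tag{13}$$

For $\rho\ge\rho_1$ this reads $\rho V'=3+\rho_1/2\rho$, so $V=W$ there. Equations (8) and (9) give $\theta_-<0$ and $\theta_+=-\varepsilon j+o(\varepsilon)<0$.

To prove (12), note first that the $j$-term changes $V$ by at most $C$ on $\rho\le\rho_1$. Outside the inner part, all the other terms of (13) also integrate to at most $C$, because $\rho\ge\rho_1/3$ there. On the inner part they form an exact differential:

$$h_{uu}\,du+\Big(2h_{u\rho}-\frac\Phi\rho\Big)d\rho=m\,d\big[2\ln(1-y)+y\big].$$

Matching at $z+r=2$ gives $V=2m\ln[(1-y)/\rho_1^2]+O(1)$, uniformly in $\rho_1$. Hence

$$V+4m\ln r=2m\ln\frac{r(r-z)}{\rho_1^2}+O(1).$$

Now $r(r-z)\le\rho^2$ for $z\ge0$, and $r(r-z)\le4\rho_1^2$ on the part of the bowl with $z<0$. This proves (12).

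It remains to locate the graph. It stays at $r\ge r_0$ for some $r_0>0$ that depends on $\rho_1$. Since $t+r\ge v\ge\varepsilon\min V$, it lies in $\bar w>-\kappa\varepsilon$ when $\kappa$ is large. Points with $\rho\ge\rho_1$ are then in $\mathcal W$. For $\rho\le\rho_1$ we have $t+r=v+r-z<1$, so these points precede $\mathcal C$. They also have $w\le v=\varepsilon V<w_*$, by Eq. (5). ∎

## V. The collision

We prove the theorem for $b=0$ first, and treat $b\ne0$ in Sec. V E.

### A. Placing the two bodies

Each disc can be made to end on the midplane before the other body influences it. Apply Lemma 3 to both wormholes with the same $\rho_1$. Lemma 2 and Eq. (12) give $T+z\le C_0\varepsilon$ on the part $\rho\le\rho_1$ of either disc, with $C_0$ independent of $\rho_1$.

Choose $\nu\ge4$ with $3\ln\nu>C_0+2$, and put $\rho_2=\nu\rho_1$. Then $W(\rho_2)>C_0+1$. Set

$$k=\rho_2/\varepsilon,\qquad \gamma=\tfrac12(k+1/k).$$

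Every large $\gamma$ arises from a small $\varepsilon$. The length $\gamma m_0$ of the theorem becomes $\varepsilon\gamma=\tfrac12\nu\rho_1(1+o(1))$. We take $\rho_1$ so small that $D\nu\rho_1<1$. The static region $r\le1$ is then as large as item 1 requires.

Define collision-frame coordinates $\hat u=\hat t-\hat z$ and $\hat v=\hat t+\hat z$ in the flat wedge of $A$ by

$$\hat u=u/k,\qquad \hat v=k(v-v_c),\qquad v_c=\varepsilon W(\rho_2)-U(\rho_2)/k^2. \tag{14}$$

For $B$ use the same formulas with $\hat u$ and $\hat v$ exchanged. These are Poincaré transformations, and the bodies approach each other with Lorentz factor $\gamma$.

For $\rho\ge\rho_1$ the two discs are mirror images in $\hat z=0$. Along the disc of $A$ in this range, $\hat u$ decreases and $\hat v$ increases with $\rho$. At the rim $\rho=\rho_2$ both equal $U(\rho_2)/k$. The two discs therefore meet on a circle in the midplane.

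The causal fact we need is

$$\hat v<-8/k\quad\text{at every point of }\mathcal W_A\text{ in the causal past of the disc of }A. \tag{15}$$

Points of the disc with $\rho\ge\rho_1$ are in the flat wedge and have $\hat v\le U(\rho_2)/k<-8/k$, so the claim holds for their pasts. Now let $P$ have $\rho\le\rho_1$, and let $Q\in\mathcal W_A$ be in its past. A causal curve from $Q$ to $P$ stays in $\mathcal D'\cup\mathcal W$, because $w$ and $\bar w$ are monotone along it. By Lemma 2,

$$v(Q)\le(T+z)(Q)\le(T+z)(P)\le C_0\varepsilon.$$

Hence $\hat v(Q)\le-\rho_2$, which is below $-8/k$ for small $\varepsilon$.

### B. Binary initial data

The two sets of data can be joined across an exactly flat slab. Choose $L\ge2$ so large that both discs have $\hat t>-L$ in their flat parts. This is possible uniformly in $\varepsilon$, since there

$$\hat t=\tfrac12\rho_2\,[V-W(\rho_2)]+O(\varepsilon).$$

Next take $\kappa>2(L+1)/\rho_2$, and large enough for Lemma 3. On the sphere $r=2$ of $\Gamma_A$ we have $u,v\le-\kappa\varepsilon$, so $\hat t\le-\kappa\rho_2/2<-L-1$.

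Continue $\Gamma_A$ outward from this sphere with $w$ decreasing but always greater than $-6$. In the collision frame this hyperboloidal continuation is a spacelike graph $\hat t=\tau(x,\hat z)$. On it $\hat u>-6/k$, and $\tau\to\infty$ at infinity.

Choose a smooth function $\Theta$ with $0\le\Theta'\le1$ and

$$\Theta(\tau)=\tau\ \text{ for }\tau\le-L-1/k,\qquad \Theta(\tau)=-L\ \text{ for }\tau\ge-L+1/k.$$

Replace $\tau$ by $\Theta(\tau)$. The new graph is spacelike and leaves the same sphere, so it stays in $\mathcal W_A$. Together with the part of $\Gamma_A$ inside that sphere, it forms a slice $\Sigma_A$.

Wherever the graph differs from the plane $\hat t=-L$, we have $\hat z=\tau-\hat u<-L+7/k$. Thus $\Sigma_A$ coincides with that plane for $\hat z\ge-L+7/k$, and also outside a compact set in our end. Construct $\Sigma_B$ in the same way, and define

$$\Sigma=(\Sigma_A\cap\{\hat z\le0\})\cup(\Sigma_B\cap\{\hat z\ge0\}),$$

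where each half includes its wormhole. These data are smooth and complete, and they satisfy the constraints exactly.

The slab $|\hat z|\le L-1$ has zero extrinsic curvature, so every surface in it has $\theta_++\theta_-=0$. A connected surface that encloses both throats must cross the slab. This proves items 1 and 2.

The data on $\Sigma$ and $\Sigma_A$ agree except on the part $\hat v\ge-7/k$ of the plane. By Eq. (15), that part is outside the past of the disc of $A$. The development of $\Sigma$ therefore contains this disc and its past, isometrically. The same holds for $B$. The two single-body regions overlap only in the flat domain of dependence of their common data. Both discs lie to the future of $\Sigma$, and they meet only at their common rim.

### C. Closing the surface

The corner at the rim has the sign that permits smoothing. Near the rim, on the disc of $A$,

$$\frac{d\hat t}{d\rho}=\tfrac12\Big(\rho_2W'+\frac{U'}{k}\Big)>1,\qquad \frac{d\hat z}{d\rho}=\tfrac12\Big(\rho_2W'-\frac{U'}{k}\Big)>\frac{d\hat t}{d\rho},$$

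because $\rho_2W'(\rho_2)>3$ and $U'<0$. Write the profile as $(\hat t,\rho)=Y(\hat z)$. Then $Y'$ is future timelike in the $(\hat t,\rho)$ plane, and the joined profile is $Y(-|\hat z|)$.

We round the corner in the spirit of Kriele and Hayward [15], but keep both expansions negative. Let $\omega_1$ be smooth and even, with $\omega_1(\xi)=-|\xi|$ for $|\xi|\ge1$ and $\omega_1''<0$ for $|\xi|<1$. Put $\omega(\hat z)=\delta\,\omega_1(\hat z/\delta)$, and use the profile $X=(Y(\omega),\hat z)$.

This profile is spacelike, since $|X'|^2=1+\omega'^2\eta(Y',Y')\ge1+\eta(Y',Y')>0$. For either future null normal $\ell$, normalised by $\ell^{\hat t}=1$,

$$\theta_\ell=\frac{\ell^\rho}{\rho}-\frac{\omega'^2\,\eta(\ell,Y'')}{|X'|^2}-\frac{\omega''\,\eta(\ell,Y')}{|X'|^2}. \tag{16}$$

The last term is nonpositive, because $\omega''\le0$ and $\eta(\ell,Y')$ is negative and bounded away from zero. The first two terms are bounded and continuous in $(\omega,\omega')$. At $\omega=0$, $\omega'=\pm1$ their sum is the negative expansion of a disc at its rim.

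For small $\delta$, Eq. (16) is therefore negative wherever $|\omega'|$ is close to $1$. Elsewhere $|\omega''|$ is of order $1/\delta$, and the last term dominates. We obtain a smooth embedded trapped sphere $S$. In the rounded zone $\hat u$ still decreases and $\hat v$ still increases with $\hat z$.

The area of $S$ is $2\pi\rho_2^2(1+o(1))$. Since $\rho_2=2\varepsilon\gamma(1+o(1))$, this is $8\pi\gamma^2m_0^2(1+o(1))$ in the original units.

The symmetry axis of $\Sigma$ has three segments: behind $A$, between the wormholes, and behind $B$. Each sweeps out a timelike surface in the development. The sphere $S$ crosses each outer one once, at the apex of a bowl, and misses the middle one. These intersection numbers fix its homology class as that of a large sphere in our end. Since $w<w_*$ on $S$, neither throat lies in its causal past. Thus $S$ encloses both throats.

### D. The common horizon

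The sphere $S$ is acausal. Suppose that $P\in S$ is on the half of $A$, and that $Q\in S$ is a different point in its causal past. There are three cases.

*$Q$ is on the half of $B$.* Then $Q$ is in the common flat region, and $\hat v(Q)$ is at least its value on the central circle. By the proof of (15), flat points in the past of $P$ have at most that value, with equality only if $P$ is on the circle. Both points then lie on the circle, which is acausal.

*Both are on the half of $A$, and one is in the rounded zone.* The zone carries the largest values of $\hat v$ and the smallest values of $\hat u$ on that half. Monotonicity of these functions, together with the proof of (15), puts the other point in the zone too. There $\Delta\hat u\,\Delta\hat v\le0$, so distinct points are spacelike separated.

*Both are on the graph (7).* Then $\Delta t=-\Delta z+O(\varepsilon)|\Delta x|$, and $|\Delta z|/|\Delta x|$ is bounded uniformly in $\varepsilon$. The last statement of Lemma 2 gives

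$$|\Delta T|\le|\Delta z|+o(1)|\Delta x|<|\Delta\mathbf r|,$$

which contradicts the speed limit.

This completes item 3. For item 4 we use two published results.

- Bernal and Sánchez [16, Theorem 1.1] show that a compact, acausal, spacelike hypersurface with boundary in a globally hyperbolic spacetime extends to a spacelike Cauchy hypersurface. They note that it need not be connected.
- Andersson and Metzger [17, Theorem 3.1] consider a compact data set with $\theta_+<0$ on its inner boundary and $\theta_+>0$ on its outer boundary. They show that it contains a smooth embedded surface with $\theta_+=0$, homologous to the outer boundary. No energy condition is needed.

Take a thin spacelike collar of $S$, small neighbourhoods of the two throats in $\Sigma$, and a distant spherical shell in the flat part of $\Sigma$. The pieces of $\Sigma$ lie outside the past of $S$, and $S$ lies to the future of $\Sigma$. The union is therefore acausal, and it extends to a Cauchy slice.

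On this slice both throats are exactly static. Each separates one far end from the other, so each lies inside $S$. The sphere $S$ and a distant round sphere bound a compact region to which the second result applies. This proves item 4.

### E. Nonzero impact parameter

The construction tolerates a displacement proportional to $\rho_1$. Translate $A$ by a transverse vector $\mathbf b$, which leaves the flat slab unchanged. On its disc, evaluate $U$ and $V$ at

$$\big|x-\chi_1(\rho/\rho_1)\,\mathbf b\big|,$$

where $\chi_1$ is a fixed cutoff equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. The inner part moves rigidly with $A$, and the rim does not move.

The transition annulus is in the flat wedge. There $U$ and $W$ are, up to constants, fixed functions of $x/\rho_1$ with strictly negative Laplacians. These signs persist for $|\mathbf b|\le c'\rho_1$, with $c'$ independent of $\rho_1$ and $\varepsilon$. So do the inequalities used for causality. The homology class is unchanged by continuity in $\mathbf b$.

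Since $\varepsilon\gamma\simeq\nu\rho_1/2$ and $\nu$ is independent of $D$, the allowed range is $b\le c\gamma m_0$ in the original units. The theorem is proved. ∎

## VI. Discussion

### A. The sign rule and the race

The sign rule is a low-speed rule. At large boost, trapping is decided by the flux (11), which depends on the mass alone.

A leading-order estimate shows where the change begins. Treat the bodies as point masses with fixed scalar charges, as in scalar–tensor gravity [18] but with the sign of scalar exchange reversed. Let their relative speed be $v_r$, with Lorentz factor $\gamma_r$. Integrating the forces along straight lines gives the impulse toward the companion,

$$\Delta p=\frac{2}{b\,\gamma_rv_r}\left[m_Am_B\,(2\gamma_r^2-1)-\sigma_A\sigma_B\,q_Aq_B\right].$$

At low speed this is the force law of Ref. [5]. For their throats $q^2=5m^2$, so like charges attract once $\gamma_r>\sqrt3$. That corresponds to a centre-of-mass momentum of about $0.61\,m$ per body, within the range they simulated for opposite signs. This estimate is not part of the proof. It locates a reversal of the deflection and does not give a merger threshold.

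The race against inflation is also absent. The throats lie outside the causal past of $S$, so their later collapse or inflation cannot affect its formation, however wide the initial slab.

The result is stable. Trapping is an open condition, and $S$ depends only on a compact part of $\Sigma$. By Cauchy stability, all solutions of the constraints that are sufficiently close to ours on that part also form a common trapped sphere.

### B. Scope

Our data differ from the matched data of Ref. [5]. Each wormhole carries a shell that cancels its mass and charge at large distances, so the ADM mass of our end is zero. The shells serve to make the superposition exact. Their radius can exceed that of $S$ by any prescribed factor, and their share of the trapping flux (11) tends to zero as they are moved out. We have not proved the theorem for unshielded data.

The Lorentz factor must be large, and our threshold is not explicit. The theorem therefore does not conflict with any evolution in Ref. [5], or with its conclusion that these binaries do not inspiral. Spin is not covered.

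As in Ref. [5], merger here is a quasi-local statement. The sphere $S$ has both expansions negative, but we have not determined the sign of $\theta_-$ on the marginal surface outside it. Because the null energy condition fails, we make no claim about an event horizon or the final remnant.

## Appendix A: Proof of Lemma 1

The equations for $p_\pm$ and $M$ in (3) do not involve the choice of $w$, so we estimate them first. Throughout $\mathcal D$ we have $r_*\le r\le3$. Assume, on a past subset of $\mathcal D$, that

$$N\ge\tfrac12,\qquad |p_+-p_{\rm st}|\le K\varepsilon^{3/2}. \tag{A1}$$

*Zone I.* On $\Gamma$ we have $r\phi=O(\sqrt\varepsilon)$ and $M=O(\varepsilon)$. Integrating outward gives $\phi,\zeta_+=O(\sqrt\varepsilon)$ and $M=O(\varepsilon)$. For small $\varepsilon$ the constants are independent of $K$. Hence $\partial_-p_+=O(\varepsilon^{3/2})$.

An ingoing ray followed to the past ends on $\Gamma$ or on $w=w_0$, where $p_+=O(\varepsilon^2)$. Therefore $|p_+-p_{\rm st}|\le C_1\varepsilon^{3/2}$, with $C_1$ independent of $K$.

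*Zone II.* A tilde denotes the difference from the static solution at the same $r$. The static functions solve the equations along both families of rays, and the differences vanish on $\Gamma$. Integrating (A1) outward gives $|\tilde\phi|\le K\varepsilon^{3/2}$ and $|\tilde\zeta_+|\le2K\varepsilon^{3/2}$. The mass satisfies

$$\partial_+\tilde M=-\tfrac12N(\zeta_+^2-\zeta_{\rm st}^2)+\zeta_{\rm st}^2\,\tilde M/r.$$

Since $\zeta_{\rm st}=O(\varepsilon/r)$ and $\varepsilon/r_*\to0$, Grönwall's inequality gives $|\tilde M|\le\varepsilon^{3/2}r$ for small $\varepsilon$.

Subtracting the static equation for $p$ now gives $|\partial_-\tilde p_+|\le CK\varepsilon^{5/2}/r^2$. Integrating from $\Gamma$, or from zone I, we obtain

$$|\tilde p_+|\le\big(C_1+CK\varepsilon/r_*\big)\,\varepsilon^{3/2}.$$

With $K=2C_1$ this improves (A1). Also $N=1+o(1)$ in both zones.

*The ingoing derivative.* Along outgoing rays the equation for $p_-$ is linear. Its coefficient is $O(\varepsilon/r^2)$, whose integral is $o(1)$. It follows that $p_-=p_-|_\Gamma+O(\varepsilon^{3/2})$ in zone I, and $\tilde p_-=O(\varepsilon^{3/2})$ in zone II.

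*Existence.* In double-null coordinates the equations are a semilinear wave system in $1+1$ dimensions. The logarithm of each null derivative of $r$ has derivative $2M/(r^2N)$ along the crossing rays, and this is integrable. The estimates above therefore bound $r$, $1/r$, $\phi$, the logarithm of the conformal factor, and their first derivatives. The usual continuation argument extends the smooth solution to all of $\mathcal D$.

With $\beta=0$ on $\mathcal C$, we have $\beta=\int_r^{r_{\mathcal C}}\zeta_+^2\,dr/r$. This gives the stated bound on $\beta$.

*The limit.* By Eq. (4), which uses only the bounds just proved, $s\to-w/2$ and $r_{\mathcal C}\to1+s$. Put $\psi(s)=\lambda_0sf(s)$, extended by zero. Uniformly on $r\ge r_0$,

$$\zeta_+/\sqrt\varepsilon\to-\psi/r,\qquad \zeta_-/\sqrt\varepsilon\to\psi'-\psi/r.$$

Integrating Eq. (3) gives $M/\varepsilon\to M_1$ and $\beta/\varepsilon\to\beta_1$, where

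$$M_1=m-\frac{\lambda_0^2}{2}\int_1^s\xi^2f'(\xi)^2d\xi-\frac{\psi^2}{2}\Big(\frac1s-\frac1r\Big),\qquad \beta_1=\frac{\psi^2}{2}\Big(\frac1{r^2}-\frac1{(1+s)^2}\Big).$$

Equation (3) also gives uniform convergence of $\partial_\pm M/\varepsilon$ and $\partial_+\beta/\varepsilon$ to the corresponding derivatives of these functions.

For the remaining derivative, put $\mathsf D=-\tfrac12e^\beta N\partial_-$. Since $\partial_r(e^\beta N)=2e^\beta M/r^2$,

$$\partial_r(\mathsf D\beta)=-\mathsf D\Big(\frac{\zeta_+^2}{r}\Big)+\frac{e^\beta M\zeta_+^2}{r^3},\qquad \mathsf D\beta\big|_{\mathcal C}=0.$$

The identity $\partial_-\zeta_+=\partial_-p_+-\zeta_-/r$ expresses the right side through quantities already controlled. Hence $\mathsf D\beta/\varepsilon$ converges uniformly. Its limit is $(\partial_w-\tfrac12\partial_r)\beta_1$, which solves the limiting equation with the same boundary value.

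We conclude that $g=\eta+\varepsilon h+o(\varepsilon)$ in $C^1$, with

$$h=\Big(\frac{2M_1}{r}-2\beta_1\Big)dw^2-2\beta_1\,dw\,dr,\qquad s=-w/2.$$

For $w\ge-2$ we have $M_1=m$ and $\beta_1=0$. For $w\le-4$ both vanish, by the choice of $\lambda_0$. ∎
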